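\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hPhi}{\widehat{\Phi}}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Face}{Face}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\tcof}{tcof}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
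\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $\slt$ generators on the annular Khovanov spectrum]{A short construction of the $\slt$ generators on the annular Khovanov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akhmechet, Krushkal and Willis lifted the generators $E,F,H$ of the $\slt$ action on annular Khovanov homology to self-maps of the annular Khovanov spectrum, and showed that the lifts are link invariants. We give a short proof of their theorem. The alternating sum over essential circles that defines $E$ and $F$ is replaced by an alternating product in a free group. This product is constant on each face of the cube of resolutions, and the coherence of the lift follows from the asphericity of a wedge of circles. No moduli spaces are constructed.
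\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The annular Khovanov homology $Kh_\A(L)$ of a link $L$ in the thickened annulus \cite{APS,Ro} has two kinds of additional structure. Grigsby, Licata and Wehrli \cite{GLW} showed that it is a representation of $\slt$. It is also the cohomology of a spectrum $\X_\A(L)$, obtained by the methods of Lipshitz and Sarkar \cite{LS} and of Lawson, Lipshitz and Sarkar \cite{LLS}; see \cite[Section 4.3]{AKWq} and \cite{SZ}. Akhmechet, Krushkal and Willis related the two in the following theorem, of which this paper gives a new proof.

\begin{theorem}[{\cite[Theorem 1.1]{AKW}}]\label{thm:main}
Let $D$ be a diagram of an annular link $L$, and let $J\in\{E,F,H\}$. The action of $J$ on $Kh_\A(L)$ is induced on cohomology by a map of spectra $\J\colon\X_\A(D)\to\X_\A(D)$. The homotopy class of $\J$ is an invariant of $L$: it involves no auxiliary choices, and the equivalences assigned to Reidemeister moves commute with $\J$ up to homotopy.
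\end{theorem}

The map $\J$ induces $J$ already on cellular cochains, so their corollary is recovered too.

\begin{corollary}
The operators $E,F,H$ on $Kh_\A(L;\Z/p)$ commute with Steenrod operations.
\end{corollary}

The difficulty is that $E$ and $F$ are alternating sums whose terms cancel, while the spectrum is built from finite sets and bijections. The proof in \cite{AKW}, which is the only one we know of, constructs a framed flow category for the cone of $J$. Its moduli spaces are trivial covers of hypersurfaces, found inductively from the vanishing of the higher homotopy groups of $S^1$. Staying in codimension one requires an analysis of surgery arcs along all paths in the cube, and separate arguments for connected diagrams, disconnected diagrams and $H$ \cite[Sections 6--8]{AKW}. The result must then be shown to be independent of the chosen hypersurfaces.

The idea of using the asphericity of the circle comes from \cite{AKW}. What is new here is to use it before any Khovanov generator has been chosen, on a wedge of circles indexed by the components of a cobordism. This separates the signs from the ladybug matchings, and leaves two elementary facts to check.
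\begin{enumerate}
\item If $C_1,C_2,\dots$ are the essential circles of a resolution, in order, then the word $C_1C_2^{-1}C_3\cdots$ is constant on each face of the cube, once circles in the same component of the cobordism are identified (Lemma \ref{lem:word}).
\item The map of a connected cobordism, with one unsigned term of $E$ or $F$ inserted, has at most one nonzero matrix entry, and that entry is $1$ (Lemma \ref{lem:dot}).
\end{enumerate}
By (2), the unsigned terms lift to spectra with no choices to make (Section \ref{sec:marked}). By (1), their alternating sum is homotopy coherent (Section \ref{sec:map}). The generator $H$ needs neither fact, since the spectrum splits according to annular degree.

The construction is functorial, which gives invariance in Section \ref{sec:inv}, together with the second theorem of \cite{AKW}.

\begin{theorem}[{\cite[Theorem 1.3]{AKW}}]\label{thm:cob}
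Up to homotopy, $\J$ commutes with the map of spectra assigned to any sequence of Reidemeister and Morse moves in the annulus.
\end{theorem}

We take as known the construction of the Khovanov spectrum and of its Reidemeister and Morse maps, and the standard formula \eqref{eq:end} for a space of natural transformations. No result of \cite{AKW} is used. We do not compare our maps with theirs beyond cohomology, and like them we do not lift the relation $[E,F]=H$. For related work on lifting actions of categorified quantum groups to spectra, see \cite{DGLM}.

\section{Background and conventions}

\subsection{Annular Khovanov homology}

Let $D$ be an oriented link diagram in the annulus $\A\subset\mathbb{R}^2$ with $n$ crossings, of which $n_-$ are negative. Regard the poset $Q=\{0,1\}^n$ as a category. For $u\in Q$, let $D_u$ be the corresponding resolution. Its set of \emph{generators} $\Gamma(u)$ consists of the labelings of its circles by $1$ or $X$. A circle is \emph{trivial} if it bounds a disk in $\A$, and \emph{essential} otherwise. On essential circles we write $v_+=1$ and $v_-=X$. The annular degree $\adeg$ is the number of labels $v_+$ minus the number of labels $v_-$.

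Khovanov's TQFT is given by the Frobenius algebra $\Z[X]/(X^2)$, with $\Delta(1)=1\otimes X+X\otimes1$ and $\Delta(X)=X\otimes X$. For $u\le v$ it assigns a map $\tilde d_{uv}\colon\Z\Gamma(u)\to\Z\Gamma(v)$ to the cobordism of saddles from $D_u$ to $D_v$. This map does not increase $\adeg$. Let $d_{uv}$ be the part that preserves $\adeg$. The complex $CKh_\A(D)$ is the totalization of the commutative cube formed by the maps $d_{uv}$. The saddles that involve essential circles act by
\[
v_\pm\otimes1\mapsto v_\pm,\qquad v_\pm\mapsto v_\pm\otimes X,\qquad v_\pm\otimes v_\mp\mapsto X,\qquad 1\mapsto v_+\otimes v_-+v_-\otimes v_+,
\]
and kill the remaining generators. In particular, every $d_{uv}$ commutes with the involution $\Theta$ that exchanges $v_+$ and $v_-$.

\subsection{The action of $\slt$}

For an essential circle $C\subset D_u$, let $F_C$ be multiplication by $X$ on $C$, and let $E_C=\Theta F_C\Theta$. Thus $F_C$ turns $v_+$ into $v_-$ and $E_C$ turns $v_-$ into $v_+$, each killing the other label. List the essential circles of $D_u$ as $C_1,\dots,C_m$, from the innermost outward. The action of \cite{GLW} on $\Z\Gamma(u)$ is
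\begin{equation}\label{eq:action}
E=\sum_{i=1}^m(-1)^{i+1}E_{C_i},\qquad F=\sum_{i=1}^m(-1)^{i+1}F_{C_i},\qquad Hx=\adeg(x)\,x.
\end{equation}

\subsection{Faces and their components}

The \emph{faces} $[u,v]=\{w: u\le w\le v\}$ of $Q$ form a poset $\Face(Q)$ under inclusion. Let $D_{uv}$ be the diagram obtained from $D$ by giving the $i$-th crossing its $u_i$-smoothing whenever $u_i=v_i$. A \emph{component} of $D_{uv}$ always means a connected component of this diagram as a subset of $\A$. The components correspond to those of the cobordism from $D_u$ to $D_v$. If $[u,v]\subset[u',v']$, each component of $D_{uv}$ comes from a unique component of $D_{u'v'}$ by smoothing, and we say that it \emph{lies in} that component.

Let $Z$ be a union of components of $D_{uv}$, and $Z^c$ the union of the others. Then $Z$ is itself an annular diagram, with a resolution $Z_w\subset D_w$ for each $w\in[u,v]$. A superscript $Z$ indicates an object formed from $Z$ alone, with crossings outside $Z$ acting by the identity. For example, $d_{uv}=d^Z_{uv}\otimes d^{Z^c}_{uv}$.

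\section{Khovanov spectra}

\subsection{The annular Burnside functor}

The Burnside $2$-category $\B$ has finite sets as objects, finite correspondences $A\leftarrow S\to B$ as morphisms, and isomorphisms of correspondences as $2$-morphisms. Composition is the fiber product. Counting the elements of $S$ with given source and target defines its \emph{matrix} $\Z A\to\Z B$. A \emph{Burnside functor} on a category assigns finite sets to objects and correspondences to morphisms. It also assigns \emph{composition bijections} to composable pairs, and these are required to be unital and associative.

The Burnside functor of $D$ can be described as follows. A \emph{state} on $[u,v]$ is a family of generators $x_w\in\Gamma(w)$, for $w\in[u,v]$, such that:
\begin{itemize}
\item[(i)] for every edge $w<w'$, the generator $x_{w'}$ occurs in $d_{ww'}x_w$;
\item[(ii)] for every square $w<w_1,w_2<w'$ in which $x_{w'}$ has coefficient $2$ in $d_{ww'}x_w$, the generators $x_{w_1}$ and $x_{w_2}$ are paired by the ladybug matching.
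\end{itemize}
The coefficient $2$ arises when one circle is split and then merged again. The ladybug matching \cite[Section 5.4]{LS} depends only on this circle and the two crossings. As in \cite{AKW}, one of the two conventions for it is fixed throughout.

A labeling of a maximal chain of $[u,v]$ satisfying (i) can be moved across any square, using the ladybug matching if there are two ways to do so. By the hexagon relation \cite[Section 5.5]{LS}, the outcome of a sequence of such moves depends only on the final chain \cite[Section 4]{LLScube}. Equivalently, each such labeling extends to a unique state.

Let $\Phi(u,v)$ be the set of states on $[u,v]$, viewed as a correspondence from $\Gamma(u)$ to $\Gamma(v)$. Its matrix is $d_{uv}$. Restriction of states gives bijections $\Phi(u,v)\to\Phi(w,v)\circ\Phi(u,w)$, and their inverses make $\Phi$ a Burnside functor on $Q$. This is the annular functor of \cite[Section 4.3]{AKWq}, with correspondences read in the direction of the differential.

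Conditions (i) and (ii) can be checked one component at a time. Hence, for any union $Z$ of components of $D_{uv}$,
\begin{equation}\label{eq:local}
\Phi=\Phi^Z\times\Phi^{Z^c}\quad\text{on }[u,v],
\end{equation}
and this splitting respects the composition bijections.

\subsection{Realization}\label{sec:real}

Let $\Sp$ be the $\infty$-category of spectra \cite{HA}. Diagrams of spectra and natural transformations between them are always homotopy coherent. The box maps of \cite[Section 5]{LLS} amount to a functor
\[
R\colon\B^{\op}\to\Sp,\qquad R(A)=\textstyle\bigvee_A\mathbb{S},
\]
such that $R(S)$ induces the matrix of $S$ on $H^0$.

To recall why, consider finite families of disjoint little $k$-cubes in $B\times[0,1]^k$, each labeled by an element of $A$. Such a family has an underlying correspondence from $A$ to $B$, and a collapse map $\bigvee_BS^k\to\bigvee_AS^k$. Substituting cubes into cubes makes these families the morphisms of a topological category, on which collapse is a functor. The families indexed by a given correspondence form a $(k-2)$-connected space. So in the limit $k\to\infty$ the category is equivalent to $\B^{\op}$, and the desuspended collapse maps define $R$.

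A spatial refinement of $\Phi$, in the sense of \cite{LLS}, is a lift of $\Phi$ to this category, and is therefore a model for $R\Phi\colon Q^{\op}\to\Sp$. By \cite[Sections 3--6]{LLS}, for any Burnside functor on a cube, the total cofiber (iterated mapping cone) of a spatial refinement is stably equivalent to the realization of the associated flow category. Thus
\[
\X_\A(D)=\Sigma^{-n_-}\tcof(R\Phi),
\]
and we use this model throughout. Filtering by $|u|=\sum u_i$ gives a cell structure with cochain complex $CKh_\A(D)$. A natural transformation $\theta\colon R\Phi\to R\Phi$ induces a cellular self-map of $\X_\A(D)$, which acts on the summand $\Z\Gamma(u)$ of the cochains by $H^0(\theta_u)$.

\section{Cancellations and the free group}

\begin{definition}
Let $N(u,v)$ be the set of components $K$ of $D_{uv}$ such that $K_w$ contains an essential circle for some $w\in[u,v]$. For $[u,v]\subset[u',v']$, define $N(u,v)\to N(u',v')$ by sending $K$ to the component in which it lies. This makes $N$ a functor from $\Face(Q)$ to finite sets.
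\end{definition}

Write $\Fr$ for the free group on a set. The elements of $N(u,u)$ are the essential circles $C_1,\dots,C_m$ of $D_u$, and we put
\[
\omega_u=C_1C_2^{-1}C_3\cdots C_m^{(-1)^{m+1}}\in\Fr N(u,u).
\]

\begin{lemma}\label{lem:word}
The words $\omega_w$, for $w\in[u,v]$, all have the same image in $\Fr N(u,v)$. These images therefore define an element $\omega\in\lim_{\Face(Q)}\Fr N$.
\end{lemma}

\begin{proof}
The vertices of a face are connected by its edges, so we may assume that $[u,v]$ is an edge. Of the three circles involved in its saddle, an even number are essential, as one sees in $H_1(\A;\Z/2)$.

Suppose that none is essential, or that there is one on each side of the saddle. Then the $i$-th essential circles of $D_u$ and $D_v$ lie in the same component of $D_{uv}$ for every $i$. The two words agree letter by letter.

Otherwise two essential circles of the same resolution are joined by the surgery arc. The arc misses all other circles, so these two are consecutive, say $C_i$ and $C_{i+1}$. They give the same element of $N(u,v)$ and have opposite exponents, so they cancel. The remaining circles keep their order and the parity of their positions. What is left is the word of the other resolution.
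\end{proof}

\begin{example}
In the example of \cite[Section 4]{AKW}, one resolution has three essential circles, and so has the word $C_1C_2^{-1}C_3$. One adjacent edge identifies $C_1$ with $C_2$, reducing the word to $C_3$. The other identifies $C_2$ with $C_3$, reducing it to $C_1$. These two reductions are the counterparts of the two turnbacks in the moduli space drawn there.
\end{example}

\section{Constructing the Burnside functor of unsigned terms}\label{sec:marked}

In this section $J$ is $E$ or $F$.

\begin{lemma}\label{lem:dot}
Let $K\in N(u,v)$, and choose $w\in[u,v]$ and an essential circle $C\subset K_w$. The map
\[
J^K=d^K_{wv}\,J_C\,d^K_{uw}\colon\Z\Gamma^K(u)\to\Z\Gamma^K(v)
\]
does not depend on $w$ or $C$. Its matrix has at most one nonzero entry, and such an entry equals $1$.
\end{lemma}

\begin{proof}
Conjugating by $\Theta$, we may assume that $J=F$. The cobordism from $K_u$ to $K_v$ is connected, of genus $g$ say. Consider the map
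\[
T=\tilde d^K_{wv}\,F_C\,\tilde d^K_{uw},
\]
which Khovanov's TQFT assigns to this cobordism with a dot on $C$. By the normal form of a connected surface, $T$ multiplies all of its inputs together, multiplies the result by $X(2X)^g$, and then comultiplies. Thus $T=0$ if $g>0$. If $g=0$, then $T$ sends $1\otimes\dots\otimes1$ to $X\otimes\dots\otimes X$ and kills all other generators. In both cases $T$ is independent of $w$ and $C$.

The map $F_C$ lowers $\adeg$ by exactly $2$, and $\tilde d$ is the sum of $d$ and terms that lower $\adeg$. So $F^K$ is the part of $T$ that lowers $\adeg$ by exactly $2$. Both claims follow.
\end{proof}

Let $M^K\subset\Gamma^K(u)\times\Gamma^K(v)$ be the correspondence with matrix $J^K$. It has at most one element.

\begin{definition}
The category $\Pc$ consists of two copies $Q\times\{0\}$ and $Q\times\{1\}$ of the cube, together with one morphism $K\colon(u,0)\to(v,1)$ for each $u\le v$ and each $K\in N(u,v)$. Composition with morphisms of the two cubes is given by the maps $N(u,v)\to N(u',v')$.
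\end{definition}

For $w$ and $C$ as in Lemma \ref{lem:dot}, the morphism $K$ factors as
\begin{equation}\label{eq:factor}
(u,0)\longrightarrow(w,0)\xrightarrow{\ C\ }(w,1)\longrightarrow(v,1).
\end{equation}

\begin{proposition}\label{prop:marked}
There is a canonical Burnside functor $\hPhi$ on $\Pc$ that equals $\Phi$ on both copies of $Q$ and satisfies
\[
\hPhi(K)=M^K\times\Phi^{K^c}(u,v)\qquad\text{for }K\in N(u,v).
\]
In particular, for an essential circle $C\subset D_u$, the matrix of $\hPhi(C)$ is $J_C$.
\end{proposition}

\begin{proof}
Take a sequence of composable morphisms of $\Pc$ that does not stay in one copy of $Q$. Exactly one of them, say $K\in N(u,v)$, passes between the copies. The composite is some $K'\in N(u',v')$, and $K$ lies in $K'$.

By \eqref{eq:local}, each correspondence in the sequence is the product of an \emph{inner} factor, on the circles of $K'$, and an \emph{outer} factor, on the other circles. The outer factors are values of $\Phi^{(K')^c}$. The inner factor of $\hPhi(K)$ is $M^K\times\Phi^{K'\setminus K}(u,v)$. Its matrix is $d^{K'}_{wv}J_Cd^{K'}_{uw}$, for any essential circle $C\subset K_w$ with $w\in[u,v]$. The composite of all the inner factors therefore has matrix
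\[
d^{K'}_{wv'}\,J_C\,d^{K'}_{u'w}=J^{K'}.
\]
By Lemma \ref{lem:dot}, this composite has at most one element and is uniquely isomorphic to $M^{K'}$.

For a sequence of length two, define the composition bijection to be the product of this unique isomorphism with the composition bijection of $\Phi^{(K')^c}$. It is the canonical bijection when one of the two morphisms is an identity.

For a sequence of length three, we must check that the associativity square commutes. The composition bijections of $\Phi$ respect every splitting \eqref{eq:local}. So each side of the square is the product of an inner and an outer bijection, taken with respect to the total composite $K'$. The outer square is an associativity square of $\Phi^{(K')^c}$, so it commutes. The inner square commutes because its sets have at most one element.
\end{proof}

\section{Constructing the map of spectra}\label{sec:map}

The twisted arrow category of $Q^{\op}$ is the poset $\Face(Q)$. So for functors $Y_0,Y_1$ from $Q^{\op}$ to an $\infty$-category $\Cc$, the end formula \cite[Proposition 2.3]{Gl}, \cite[Proposition 5.1]{GHN} is a natural equivalence
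\begin{equation}\label{eq:end}
\Nat(Y_1,Y_0)\simeq\holim_{[u,v]\in\Face(Q)}\Map\bigl(Y_1(v),Y_0(u)\bigr).
\end{equation}
In the next statement $\Cc$ is a stable $\infty$-category. Only $\Sp$ and its category of arrows will be needed.

\begin{proposition}\label{prop:sum}
Let $Y\colon\Pc^{\op}\to\Cc$ be a functor, with restrictions $Y_0,Y_1$ to the two copies of $Q^{\op}$. There is a canonical homotopy class of natural transformations $\theta_Y\colon Y_1\to Y_0$ with the following properties.
\begin{enumerate}
\item At a vertex with essential circles $C_1,\dots,C_m$, it is $\sum_i(-1)^{i+1}Y(C_i)$.
\item Its restriction to a face $[u,v]$ is the transformation obtained by the same construction from the diagram $D_{uv}$ and the restriction of $Y$.
\item For every natural transformation $\phi\colon Y\to Y'$, we have $\phi_0\circ\theta_Y\simeq\theta_{Y'}\circ\phi_1$.
\end{enumerate}
\end{proposition}

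\begin{proof}
Let $t(u,v)$ be the mapping spectrum from $Y_1(v)$ to $Y_0(u)$, so that \eqref{eq:end} reads $\Nat(Y_1,Y_0)\simeq\holim\Omega^\infty t$. Since $N(u,v)$ is the set of morphisms $(u,0)\to(v,1)$, the effect of $Y$ on morphisms is a map $N\to\Omega^\infty t$ of functors on $\Face(Q)$. Its adjoint $\Sigma^\infty N_+\to t$ gives a map of functors
\begin{equation}\label{eq:loop}
\Omega\Sigma N_+\longrightarrow\Omega^\infty\Sigma^\infty N_+\longrightarrow\Omega^\infty t.
\end{equation}

The space $\Sigma N(u,v)_+$ is a wedge of circles. It is aspherical, with fundamental group $\Fr N(u,v)$. So passing to path components is a natural equivalence $\Omega\Sigma N_+\simeq\Fr N$. The homotopy limit of a diagram of discrete spaces is its ordinary limit. Hence \eqref{eq:loop} induces
\[
\lim\Fr N\ \simeq\ \holim\Omega\Sigma N_+\longrightarrow\holim\Omega^\infty t\ \simeq\ \Nat(Y_1,Y_0).
\]
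Define $\theta_Y$ to be the image of the element $\omega$ of Lemma \ref{lem:word}.

At a vertex $u$, the map \eqref{eq:loop} induces on $\pi_0$ the homomorphism $\Fr N(u,u)\to\pi_0t(u,u)$ that sends $C$ to $Y(C)$. Applying it to $\omega_u$ gives (1). Every step of the construction commutes with restriction to a face, which gives (2).

Every step also commutes with exact functors out of $\Cc$. To prove (3), regard $\phi$ as a functor from $\Pc^{\op}$ to the stable $\infty$-category $\Fun(\Delta^1,\Cc)$. Then $\theta_\phi$ is a morphism $\phi_1\to\phi_0$, that is, a commutative square. Evaluation at either end of $\Delta^1$ is exact, so the other two sides of this square are $\theta_Y$ and $\theta_{Y'}$.
\end{proof}

\begin{remark}
Concretely, a based loop in $\Sigma N(u,v)_+$ gives a map
\[
S^1\wedge Y_1(v)\to S^1\wedge N(u,v)_+\wedge Y_1(v)\to S^1\wedge Y_0(u).
\]
The loops that spell $\omega$ form a contractible space, so they can be chosen coherently, one face at a time.
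\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}: existence]
For $J=E$ or $F$, apply Proposition \ref{prop:sum} to $Y=R\hPhi$. Both $Y_0$ and $Y_1$ equal $R\Phi$, so we may define
\[
\J=\Sigma^{-n_-}\tcof(\theta_Y)\colon\X_\A(D)\to\X_\A(D).
\]
By Propositions \ref{prop:sum}(1) and \ref{prop:marked}, it acts on the cellular cochains $\Z\Gamma(u)$ by $\sum_i(-1)^{i+1}J_{C_i}$. This is the operator $J$ of \eqref{eq:action}.

Now let $J=H$. The annular degree is constant on each state, so $\Phi$ is a disjoint union of functors indexed by annular degree. Accordingly $\X_\A(D)=\bigvee_k\X^k_\A(D)$. Let $\J$ be $k$ times the identity on $\X^k_\A(D)$. It induces $H$ on cochains.
\end{proof}

\section{Invariance and naturality under link cobordisms}\label{sec:inv}

No choices were made in defining $\J$. Even the numbering of the crossings was only notation, as the coordinates of $Q$ can be indexed by the crossings themselves. It remains to treat Reidemeister and Morse moves. Their maps preserve annular degree, and so commute with the lift of $H$. From now on $J$ is $E$ or $F$.

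\subsection{Subcomplexes and quotients}

Call a set $G$ of generators \emph{saturated} if it spans a subcomplex of $CKh_\A(D)$ and is closed under changing labels on essential circles. An element of any correspondence of $\hPhi$ whose source is in $G$ then has its target in $G$. Indeed, by \eqref{eq:factor} it suffices to check this for edges of the two cubes and for the morphisms $C$, where it is the definition.

For saturated sets $G'\subset G$, we therefore get a Burnside functor $\hPhi_{G/G'}$ on $\Pc$ by keeping the generators in $G\setminus G'$ and the elements of the correspondences that join them. The construction of Section \ref{sec:map}, applied to $R\hPhi_{G/G'}$, gives a spectrum $\X_{G/G'}$ with a self-map $\J$.

\begin{lemma}\label{lem:sub}
Let $G''\subset G'\subset G$ be saturated. Up to homotopy, $\J$ commutes with the following maps.
\begin{enumerate}
\item The maps $\X_{G/G'}\to\X_{G/G''}\to\X_{G'/G''}$ induced by projection and inclusion.
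\item The identification of $\X_{G/G'}$ with a shift of $\X_\A(D')$ in the following situation: $D_{uv}$ is the disjoint union of a diagram $D'$ and some (possibly no) trivial circles, and $G\setminus G'$ consists of all generators on the face $[u,v]$ with prescribed labels on these circles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the closure property above, inclusion and projection are natural transformations
\[
\hPhi_{G'/G''}\to\hPhi_{G/G''}\to\hPhi_{G/G'}
\]
of Burnside functors on all of $\Pc$. Apply $R$ and Proposition \ref{prop:sum}(3).

(2) The extra circles are components of $D_{uv}$ that do not belong to $N$, and each contributes a one-point factor to every correspondence. So on the face $[u,v]$, the data $N$, $\omega$ and $\hPhi_{G/G'}$ are exactly those of $D'$. Off this face the cube of spectra vanishes. The total cofiber of such a cube is naturally the $|u|$-fold suspension of the total cofiber of its restriction to the face. Apply Proposition \ref{prop:sum}(2).
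\end{proof}

\subsection{Reidemeister moves and link cobordisms}

We recall the form of the equivalences in \cite[Propositions 6.2--6.4]{LS}. These cover the first two Reidemeister moves and a braid-like third move, which together generate all moves. Suppose that $D$ is obtained from $D'$ by such a move, adding crossings inside a disk $U\subset\A$. Starting from the complex of $D$, one repeatedly discards an acyclic subcomplex or quotient complex, until only a copy of the complex of $D'$ remains, in the form described in Lemma \ref{lem:sub}(2). Each discarded complex is spanned by generators specified by the smoothings of the crossings in $U$ and by the labels of closed circles inside $U$. This locality is also what gives invariance for tangles in \cite{LLStangles}, and the same steps give the annular equivalences \cite{AKWq,SZ}.

\begin{proof}[Proof of Theorem \ref{thm:main}: invariance]
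Circles inside $U$ are trivial, so each discarded set is closed under changing labels on essential circles. At every stage, the remaining generators therefore have the form $G\setminus G'$ with $G'\subset G$ saturated. The Reidemeister equivalence is thus a composite of maps from Lemma \ref{lem:sub} and their homotopy inverses. Hence it commutes with $\J$ up to homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cob}]
Reidemeister moves have just been treated. The maps for Morse moves are defined in \cite[Section 3.3]{LS2}. For a birth or a death, the map is the inclusion of, or the projection onto, the part with a fixed label on a small trivial circle. Lemma \ref{lem:sub} applies to it.

For a saddle from $D$ to $D'$, let $\widetilde D$ be the diagram with one extra crossing whose smoothings are $D$ and $D'$. Its cube of spectra is a map between the cubes of $D'$ and $D$, and the saddle map is the induced map of total cofibers. By Proposition \ref{prop:sum}(2), the transformation $\theta$ for $\widetilde D$ restricts on these two faces to the transformations for $D'$ and $D$. Taking total cofibers in the directions of the old crossings gives the required commutative square.
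\end{proof}

\end{document}
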